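# Linear spectral statistics of Beta matrices with absolutely continuous test functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study linear spectral statistics of the Beta matrix formed from two independent samples of dimension $p$ and sizes $n$ and $N$. Bai, Hu, Pan and Zhou proved a central limit theorem for analytic test functions and proportionally growing dimensions, and conjectured it for $C^1$ functions. We prove this conjecture and more, with only four moments. An absolutely continuous test function satisfies the central limit theorem if and only if its limiting variance is finite. If that variance is infinite, the statistic is asymptotically normal after rescaling. The only growth condition is $\min\{p,n,N,n+N-p\}\to\infty$. The main tool is a local law with error $C/(p\,\Im z)$ on the whole upper half-plane.

## 1. Introduction

Many procedures of multivariate analysis compare two sample covariance matrices through the eigenvalues of a single matrix. Let $\mathbf X_1$ and $\mathbf X_2$ be data matrices of sizes $p\times n$ and $p\times N$, where $p<M:=n+N$. Put $\mathbf S_n=n^{-1}\mathbf X_1\mathbf X_1^*$ and $\mathbf T_N=N^{-1}\mathbf X_2\mathbf X_2^*$. For $\alpha_n>0$, the associated *Beta matrix* is
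$$\mathbf B_n=\mathbf S_n(\mathbf S_n+\alpha_n\mathbf T_N)^{-1}.$$
We write $F^{\mathbf B_n}$ for the empirical distribution of its eigenvalues $\lambda_i$, and call $\sum_if(\lambda_i)$ a linear spectral statistic (LSS).

When one tests equality of two covariance matrices, the likelihood ratio and trace criteria are LSS with analytic $f$. Other natural criteria are not analytic, for instance $\sum_i|\lambda_i-t|$, $\sum_i(\lambda_i-t)_+$ and the number of eigenvalues above $t$. This paper asks how much regularity the central limit theorem (CLT) really needs.

Write $\mathbf Z=(\mathbf X_1,\mathbf X_2)=(x_{kj})_{p\times M}$. Our standing assumption is:

**(A)** The $x_{kj}$ are independent, with $\mathbb Ex_{kj}=0$, $\mathbb E|x_{kj}|^2=1$ and $\mathbb E|x_{kj}|^4\le\mathfrak m$. Either all of them are real, and we set $\tau=1$, or all satisfy $\mathbb Ex_{kj}^2=0$, and we set $\tau=0$.

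Constants $C$ and $O(\cdot)$ depend only on $\mathfrak m$ and on the exponent $q$, when there is one. The norm of $L^q(\mathbb P)$ is $\|\cdot\|_q$.

Changing $\alpha_n$ only applies a Möbius map to the eigenvalues. We therefore take $\alpha_n=N/n$, except in Corollary 1.5. Set
$$a=\frac nM,\quad s=\frac pM,\quad c=a+s-2as,\quad r=\sqrt{a(1-a)s(1-s)},\quad d=\min\{p,n,N,M-p\}.$$
The deterministic approximation $F_0$ of $F^{\mathbf B_n}$ is given by
$$pF_0=(p-n)_+\delta_0+(p-N)_+\delta_1+\mu^{\rm ac},\qquad \mu^{\rm ac}(dt)=\frac{M\sqrt{(4r^2-(t-c)^2)_+}}{2\pi t(1-t)}\,dt.$$
The measure $\mu^{\rm ac}$ has mass $d$ and support $I=[c-2r,c+2r]$. Let $\mathfrak B_n=p(F^{\mathbf B_n}-F_0)$ if $\mathbf Z$ has rank $p$, and $\mathfrak B_n=0$ otherwise.

**Theorem 1.1 (Local law).** *Under (A), for all dimensions, all $q\ge1$ and all $z\in\mathbb C^+$,*
$$\Big\|\int\frac{d\mathfrak B_n(t)}{t-z}\Big\|_q\le\frac C{\Im z}.$$

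**Remark 1.2.** Erdős and Farrell [7] proved a bulk local law for subexponential entries and proportional dimensions with $p<\min\{n,N\}$. Their error for the normalized Stieltjes transform is $(p\Im z)^{-1/2}$ up to subpolynomial factors. They note that the right order should be $(p\Im z)^{-1}$, also at the edges. Theorem 1.1 gives that order. Bounds without logarithms were obtained for Wigner matrices in [5] and for $\beta$-ensembles in [4].

We now rescale $I$ to $[-2,2]$. For $g:\mathbb R\to\mathbb R$ put
$$L_n(g)=\int g\Big(\frac{t-c}r\Big)d\mathfrak B_n(t),\qquad \hat g_j=\frac1\pi\int_0^\pi g(2\cos\theta)\cos j\theta\,d\theta,\qquad V(g)=\sum_{j\ge1}j\hat g_j^2.$$
With ${\rm TV}$ denoting total variation, let
$$\|g\|_*={\rm TV}(g)+V(g)^{1/2},\qquad [g]_U^2=\iint_{U\times U}\Big(\frac{g(x)-g(y)}{x-y}\Big)^2dx\,dy.$$
Functions of bounded variation are always taken left-continuous. For them, $V(g)<\infty$ is equivalent to the $H^{1/2}$ condition $[g]_{[-2,2]}<\infty$; see Lemma 5.3.

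**Theorem 1.3.** *Under (A), $\|L_n(g)\|_2\le C\|g\|_*$ for all dimensions and all $g$ of bounded variation.*

Let $\kappa_{kj}=\mathbb E|x_{kj}|^4-2-\tau$. For the CLT we consider a sequence of models satisfying:

**(B)** $d\to\infty$ and $(a,s)\to(a_0,s_0)\in[0,1]^2$. There are constants $\kappa_1,\kappa_2$ with $\kappa_{kj}=\kappa_1$ for $j\le n$ and $\kappa_{kj}=\kappa_2$ for $j>n$. For every $\varepsilon>0$,
$$\frac1{pn}\sum_{k\le p,\,j\le n}\mathbb E\big[|x_{kj}|^4;\,|x_{kj}|^2>\varepsilon\sqrt{pn}\big]\to0,$$
and the same holds for $\mathbf X_2$ with $N$ in place of $n$.

This Lindeberg condition is automatic when each sample has i.i.d. entries with a fixed law. For triangular arrays it is the condition behind the truncation step of [1]. Let $c_0,r_0$ be the limits of $c,r$, and set $\kappa=(1-s_0)((1-a_0)\kappa_1+a_0\kappa_2)$.

**Theorem 1.4 (CLT).** *Assume (A) and (B).*

*(i) Let $g_1,\dots,g_l$ be absolutely continuous on a neighbourhood of $[-2,2]$, with $V(g_i)<\infty$. Then $(L_n(g_i))_{i\le l}$ converges in law to a Gaussian vector $(G_{g_i})_{i\le l}$, where*
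$$\mathbb EG_g=\tau\Big(\frac{g(2)+g(-2)}4-\frac{\hat g_0}2\Big)+r_0(\kappa_2-\kappa_1)\hat g_1+\kappa\hat g_2,\tag{1.1}$$
$${\rm Cov}(G_g,G_h)=(1+\tau)\sum_{j\ge1}j\hat g_j\hat h_j+\kappa\hat g_1\hat h_1.\tag{1.2}$$

*(ii) Let $g$ have bounded variation on a neighbourhood of $[-2,2]$, with $V(g)=\infty$. Then the numbers $\sigma_n$ defined in (3.6) tend to infinity, and $L_n(g)/\sigma_n\to N(0,1)$ in law.*

Thus, for absolutely continuous $g$, the statistic $L_n(g)$ converges in law exactly when $V(g)<\infty$.

For general $\alpha_n$, the eigenvalues are the images of those above under $\varphi_{\rho_n}$, where $\varphi_\rho(t)=t/(t+\rho(1-t))$ and $\rho_n=n\alpha_n/N$. Accordingly, $F_0$ is replaced by its image under this map, which is the centring used in [1].

**Corollary 1.5.** *Assume (A) and (B). Let $\alpha_n\to\alpha$, $p/n\to y$ and $p/N\to Y$, where $\alpha,y,Y\in(0,\infty)$ and $yY<y+Y$. Put $\rho=\alpha Y/y$ and $[t_l,t_r]=\varphi_\rho([c_0-2r_0,c_0+2r_0])$. Let $U$ be an interval that is a neighbourhood of $[t_l,t_r]$ in $[0,1]$. If $f_1,\dots,f_l$ are absolutely continuous on $U$ and $[f_i]_U<\infty$, then*
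$$\Big(p\int f_i\,d(F^{\mathbf B_n}-F_0)\Big)_{i\le l}\to(G_{g_i})_{i\le l}\quad\text{in law},\qquad g_i(x)=f_i(\varphi_\rho(c_0+r_0x)).$$

**Remark 1.6.** Bai, Hu, Pan and Zhou [1, Theorem 1.6] proved this CLT for functions analytic near an interval that is in general larger than $[t_l,t_r]$. In their Remark 1.7 they conjecture that $C^1$ regularity near $[t_l,t_r]$ suffices. Corollary 1.5 confirms this, including at the hard edges $y=1$ and $Y=1$. By Sobolev embedding it applies whenever $f_i\in W^{1,q}(U)$ for some $q>1$, and so to $|t-t_0|^\gamma$ for every $\gamma>0$. The CLTs for Fisher matrices in [18, 19] also assume analyticity. For $\beta$-Jacobi ensembles, which correspond to Gaussian data, $C^1$ functions were treated in [6].

**Remark 1.7.** The expectation that finite limiting variance should suffice goes back to Johansson [10]. For Wigner and sample covariance matrices, Shcherbina [13] reached $H^{3/2+\varepsilon}$. For Wigner matrices under stronger assumptions, Sosoe and Wong [15] reached $H^{1+\varepsilon}$, and also Hölder classes for some ensembles. Landon and Sosoe [11] reached $H^{1/2+\varepsilon}$ for functions supported in the bulk and entries with smooth sub-Gaussian densities; see [17] for Gaussian $\beta$-ensembles. Theorem 1.4 assumes absolute continuity, but it loses no $\varepsilon$, includes the edges, and allows discrete entries and entries with only four moments. Part (ii) contains an analogue of Gustavsson's theorem [8] on the eigenvalue counting function.

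Some hypothesis besides $V(g)<\infty$ is necessary.

**Proposition 1.8.** *Let the entries be symmetric random signs and assume (B). There is a continuous, compactly supported $g$ with $V(g)<\infty$ such that $L_n(g)\to\infty$ in probability along a subsequence.*

We do not decide whether the CLT holds for Hölder functions of exponent above $1/2$ and unbounded variation. For functions of bounded variation with a singular part and $V(g)<\infty$, we obtain only tightness.

The proofs reveal the rows of $\mathbf Z$ one at a time. This produces a chain of compressions of a fixed projection, related in the Gaussian case to the Jacobi corners process [3]. Its deterministic limit is the free compression flow [14]. We follow the chain along the characteristics of that flow. The method of characteristics is due to Pastur [12] and was developed for local laws in [9, 16]. What removes the logarithmic losses here is the relation (2.16) between drift, noise and contraction.

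Section 2 proves Theorem 1.1. Section 3 derives the other results from a martingale expansion, which is proved in Section 4. Section 5 collects auxiliary facts.

## 2. Proof of Theorem 1.1

We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|_{\rm HS}$ and $\|\cdot\|_{\rm tr}$ for the Hilbert–Schmidt and trace norms. The vector of diagonal entries of $\mathbf H$ is ${\rm diag}\,\mathbf H$. Let $\mathbf x_k^*$ be the $k$th row of $\mathbf Z$, and let $\mathbb E_k$ be conditional expectation given $\mathcal F_k=\sigma(\mathbf x_1,\dots,\mathbf x_k)$. Put
$$Q_k(\mathbf H)=\mathbf x_k^*\mathbf H\mathbf x_k-{\rm tr}\,\mathbf H,\qquad\Upsilon(t)=\min\{t^2,t^3\}.$$
Note that $\Upsilon(t+t')\le8\Upsilon(t)+8\Upsilon(t')$ for $t,t'\ge0$.

### 2.1. Compressions and characteristics

Let $\mathbf A$ be the diagonal matrix with $n$ zeros followed by $N$ ones. Set $W_0=\mathbb C^M$ and $W_k=W_{k-1}\cap\mathbf x_k^\perp$. If $\mathbf x_k\perp W_{k-1}$, we call the step *degenerate* and define $W_k$ using instead the first coordinate vector not orthogonal to $W_{k-1}$. Then $\dim W_k=M-k$ always.

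Let $\mathbf C_k$ be the compression of $\mathbf A$ to $W_k$. Let $\mathbf G_k(z)=(\mathbf C_k-z)^{-1}$, extended by zero on $W_k^\perp$, and $\Psi_k={\rm tr}\,\mathbf G_k$. The matrix $\mathbf G_k$ is normal, is symmetric in the real case, and satisfies $\mathbf G_k\mathbf G_k^*=\Im\mathbf G_k/\Im z$. The Schur complement formula gives
$$\mathbf G_k-\mathbf G_{k-1}=-\frac{\mathbf G_{k-1}\mathbf x_k\mathbf x_k^*\mathbf G_{k-1}}{\mathbf x_k^*\mathbf G_{k-1}\mathbf x_k},\qquad\|\mathbf G_k-\mathbf G_{k-1}\|_{\rm tr}\le\frac1{|\Im z|}.\tag{2.1}$$
In a degenerate step the identity holds with the substitute vector, so the inequality is always valid.

We have $\Psi_0(\zeta)=M(\zeta-a)/(\zeta(1-\zeta))$. Consider the equation $z=\zeta+k/\Psi_0(\zeta)$. For $k=p$ it is equivalent to
$$\zeta=a+\frac{rJ}{1-s},\qquad z=c+r(J+J^{-1}).\tag{2.2}$$
The same holds for each $1\le k\le p$, with $s$ replaced by $k/M$. Hence for $z\in\mathbb C^+$ there is exactly one solution $\zeta_k(z)\in\mathbb C^+$, and it has $|J|>1$. Set $\zeta_0(z)=z$. The function $\psi_k=\Psi_0\circ\zeta_k$ maps $\mathbb C^+$ to itself and is asymptotic to $-(M-k)/z$. It is therefore the Stieltjes transform of a positive measure $\mu_k$ of mass $M-k$.

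Eliminating $\zeta$ gives
$$z(1-z)\psi_p^2+(n-p+(2p-M)z)\psi_p+p(M-p)=0,$$
with discriminant $M^2((z-c)^2-4r^2)$. By (2.2), the poles $\zeta=0$ and $\zeta=1$ lie in $|J|>1$ exactly when $n>p$ and $N>p$, respectively. It follows that
$$\mu_p=\mu^{\rm ac}+(n-p)_+\delta_0+(N-p)_+\delta_1.$$
In particular, no atom of $\mu_p$ lies in $I$.

If $\mathbf Z$ has rank $p$, then $W_p=\ker\mathbf Z$, and Jacobi's complementary minor formula gives
$$\det(\mathbf C_p-z)=\det(\mathbf A-z)\frac{\det(\mathbf Z(\mathbf A-z)^{-1}\mathbf Z^*)}{\det\mathbf Z\mathbf Z^*}=(-z)^{n-p}(1-z)^{N-p}\det(\mathbf B_n-z).$$
On this event, therefore,
$$\int f\,d\mathfrak B_n={\rm tr}f(\mathbf C_p)-\int f\,d\mu_p.\tag{2.3}$$
From now on we define $\mathfrak B_n$ by (2.3) on the whole probability space. This can only increase the $L^q$ norms to be bounded, and by Lemma 5.2 it does not affect limits in law. Theorem 1.1 is thus contained in the following result.

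**Theorem 2.1.** *Under (A), for $0\le m\le p$, $q\ge1$ and $z\in\mathbb C^+$,*
$$\|\Psi_m(z)-\psi_m(z)\|_q+\big\|\,|{\rm diag}(\mathbf G_m(z)-\mathbf G_0(\zeta_m(z)))|\,\big\|_q\le C/\Im z.$$

The case $m=0$ is trivial. Fix $m\ge1$ and $z$. Put $\psi=\psi_m(z)$ and $\omega=-1/\psi\in\mathbb C^+$, and define the characteristic
$$z_k=z+(m-k)\omega,\qquad0\le k\le m.$$
Then $\zeta_k(z_k)=z_0$ and $\psi_k(z_k)=\psi$ for all $k$. Let
$$\eta_k=\Im z_k,\qquad\ell_k=\eta_k\Im\psi,\qquad\epsilon_k=\Im\omega/\eta_k,\qquad\beta_k=|\omega|/\eta_k.$$
Directly from these definitions,
$$\eta_{k-1}=(1+\epsilon_k)\eta_k,\quad\epsilon_k\le\beta_k\le\frac1{\ell_k},\quad\beta_k^2=\frac{\epsilon_k}{\ell_k},\quad|\omega|^2\|\mathbf G_0(z_0)\|_{\rm HS}^2=\epsilon_0\le\frac1m.\tag{2.4}$$
Moreover, $\ell_{k-1}-\ell_k=\epsilon_k\ell_k=(\Im\psi/|\psi|)^2\le1$ does not depend on $k$. Hence for $R\ge1$ and $b\in\{1/2,1\}$,
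$$\sum_{k:\,R\le\ell_k<2R}\epsilon_k\le2,\qquad\sum_{k:\,\ell_k\ge R}\epsilon_k\ell_k^{-b}\le CR^{-b}.\tag{2.5}$$
We study the two processes
$$u_k=\eta_k(\Psi_k(z_k)-\psi),\qquad\mathbf y_k=\eta_k\,{\rm diag}(\mathbf G_k(z_k)-\mathbf G_0(z_0)),$$
both of which vanish at $k=0$.

### 2.2. One step of the chain

Fix $q\ge1$ and put
$$\Phi(v)=(1+|v|^2)^q,\qquad\tilde u_k=u_k-i\tau/2,\qquad e_k=m^{-1}+\epsilon_k\ell_k^{-1/2}.$$

**Lemma 2.2.** *There is a constant $\ell_*\ge2$ with the following property. If $k\ge1$ and $\ell_k\ge\ell_*$, there is an $\mathcal F_{k-1}$-measurable $\gamma_k\ge0$ such that, on the event $\max\{|u_{k-1}|,|\mathbf y_{k-1}|\}\le\ell_{k-1}^{1/4}$,*
$$2\gamma_k=\epsilon_k-\Re\big(\omega^2\Psi_{k-1}'(z_k)\big)+O(e_k),\qquad\gamma_k\le C\epsilon_k,\tag{2.6}$$
$$\mathbb E_{k-1}\Phi(\tilde u_k)\le(1-\gamma_k+Ce_k)\Phi(\tilde u_{k-1})+C\gamma_k,\tag{2.7}$$
$$\mathbb E_{k-1}\Phi(\mathbf y_k)\le(1-\epsilon_k)\Phi(\mathbf y_{k-1})+C\epsilon_k.\tag{2.8}$$

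*Proof.* We drop the index $k$ from $\eta,\ell,\epsilon,\beta,e,\gamma,\mathbf x$. Write
$$\mathbf G=\mathbf G_{k-1},\qquad\Psi=\Psi_{k-1},\qquad\Omega=-1/\Psi,\qquad\mathbf H=\mathbf G/\Psi.$$
These functions and their derivatives are evaluated at $z_k$ unless another argument is shown.

*Preliminary bounds.* The segment $[z_k,z_{k-1}]$ has length $\beta\eta\le\eta/2$. So at every point $z'$ of it,
$$\|\mathbf G(z')\|_{\rm HS}^2\le C\|\mathbf G(z_{k-1})\|_{\rm HS}^2=C\,\frac{\ell_{k-1}+\Im u_{k-1}}{\eta_{k-1}^2}\le\frac{C\ell}{\eta^2}.\tag{2.9}$$
In particular $|\Psi^{(j)}(z')|\le C\ell\eta^{-j-1}$ for $j=1,2,3$. Taylor's formula gives
$$\eta(\Psi-\psi)=\frac{u_{k-1}}{1+\epsilon}-\eta\omega\Psi'-\tfrac12\eta\omega^2\Psi''+O(\epsilon/\ell),\tag{2.10}$$
where the second term is $O(1)$ and the third is $O(\epsilon)$. For $\ell_*$ large we deduce
$$|\Psi/\psi-1|\le C\beta\ell^{1/4}\le C\ell^{-3/4}\le\tfrac12,\qquad\Im\Omega/\eta=\epsilon\,(1+O(\ell^{-3/4})).\tag{2.11}$$
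By (2.9) and the resolvent identity, $\|\mathbf G-\mathbf G(z_{k-1})\|_{\rm tr}\le C/\eta$. With (2.4) and the bound on $\mathbf y_{k-1}$, this yields
$$\|\mathbf H\|_{\rm HS}^2\le C\epsilon,\qquad|{\rm diag}\,\mathbf H|^2\le C(\epsilon_0+\beta^2\ell^{1/2})\le Ce.$$
The same bounds hold for $\eta\mathbf H'=\mathbf H(\eta\mathbf G-\eta\Psi'/\Psi)$, because $\eta\|\mathbf G\|\le1$, $\eta|\Psi'|\le|\Psi|$ and $\eta|(\mathbf G^2)_{jj}|\le|\mathbf G_{jj}|$.

Put $\delta=Q_k(\mathbf H)=\mathbf x^*\mathbf H\mathbf x-1$, so that $\delta'=Q_k(\mathbf H')$, and let $\chi=|\delta|+\eta|\delta'|$. By Lemma 5.1,
$$\mathbb E_{k-1}\Upsilon(\chi)\le Ce.\tag{2.12}$$

*The trace.* Let $D=\Psi_k-\Psi+\Psi'/\Psi$. By (2.1), $\eta|D|\le2$, and $D=-\delta'/(1+\delta)$ unless the step is degenerate, in which case $\delta=-1$. Separating the cases $\chi\le1/2$ and $\chi>1/2$, we get
$$\eta D=-\eta\delta'+\eta\delta\delta'+O(\Upsilon(\chi)),\qquad|\eta D|^2\le4|\eta\delta'|^2+C\Upsilon(\chi).$$
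Since ${\rm tr}\,\mathbf H^2=\Omega'$, we have ${\rm tr}\,\mathbf H\mathbf H'=\Omega''/2$. Lemma 5.1 and (2.12) now give
$$\mathbb E_{k-1}\eta D=\tfrac{1+\tau}2\eta\Omega''+O(e),\qquad\mathbb E_{k-1}|\eta D|^2\le C\eta^2\|\mathbf H'\|_{\rm HS}^2+Ce.\tag{2.13}$$

Insert (2.10) into $u_k=\eta(\Psi-\psi)-\eta\Psi'/\Psi+\eta D$. The two first-order terms combine:
$$-\eta\omega\Psi'-\eta\frac{\Psi'}\Psi=\frac{\Psi'}{\psi\Psi}\,\eta(\Psi-\psi)=\Omega'u_{k-1}+\eta\frac{\Psi'^2}{\Psi^3}+O(e).$$
Here we used (2.10) again, together with (2.11) and the fact that $\Psi'/\Psi^2$, $\eta\Psi''/\Psi^2$ and $\eta\Psi'^2/\Psi^3$ are all $O(\epsilon)$. As $\Omega''=\Psi''/\Psi^2-2\Psi'^2/\Psi^3$, we obtain
$$u_k-u_{k-1}=\vartheta u_{k-1}-\tfrac12\eta\Omega''+\eta D+O(e),\qquad\vartheta:=\Omega'-\frac{\Im\Omega}\eta=O(\epsilon).\tag{2.14}$$

The rational function $\Omega$ is real on $\mathbb R$ and maps $\mathbb C^+$ to itself. Hence there is a finite positive measure $\nu$ such that, for all nonreal $w,w'$,
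$${\rm tr}\,\mathbf H(w)\mathbf H(w')=\frac{\Omega(w)-\Omega(w')}{w-w'}=\frac1{M-k+1}+\int\frac{\nu(dt)}{(t-w)(t-w')}.\tag{2.15}$$
Define $\gamma=\eta^2\int|t-z_k|^{-4}\nu(dt)$. We claim that
$$\Re\vartheta=-2\gamma,\qquad|\eta\Omega''+i\vartheta|\le4\gamma,\qquad\eta^2\|\mathbf H'\|_{\rm HS}^2=\gamma.\tag{2.16}$$
Indeed, $h(t)=(t-z_k)^{-1}$ satisfies $h-\bar h=2i\eta|h|^2$, so
$$\vartheta=2i\eta\int h|h|^2d\nu,\qquad\eta\Omega''+i\vartheta=4i\eta^2\int h^2|h|^2d\nu.$$
This proves the first two relations. For the third, differentiate (2.15) in both variables and set $w=z_k$, $w'=\bar z_k$.

The first relation and (2.11) give (2.6). From (2.13), (2.14) and (2.16),
$$\mathbb E_{k-1}(u_k-u_{k-1})=\vartheta\tilde u_{k-1}+O(\gamma+e),\qquad\mathbb E_{k-1}|u_k-u_{k-1}|^2\le C(\gamma+e),$$
and $|u_k-u_{k-1}|\le C$. For $|v'|\le C$ we have, in any dimension,
$$\Phi(v+v')\le\Phi(v)+(1+|v|^2)^{q-1}\big(2q\Re\langle v,v'\rangle+C|v'|^2\big).\tag{2.17}$$
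Also $(1+|v|^2)^{q-1}(-2q|v|^2+C|v|+C)\le-\Phi(v)+C'$. Together these give (2.7).

*The diagonal.* Set
$$\mathbf b=\eta\,{\rm diag}(\mathbf G_k-\mathbf G),\qquad\mathbf b_0=\eta\omega\,{\rm diag}(\mathbf G\mathbf x\mathbf x^*\mathbf G),\qquad\delta_0=\mathbf x^*\mathbf G\mathbf x/\psi-1.$$
By (2.1), $|\mathbf b|\le1$ and $\mathbf b=\mathbf b_0-\delta_0\mathbf b$. This also holds in a degenerate step, where $\mathbf b_0=0$ and $\delta_0=-1$. Lemma 5.1, (2.9) and (2.11) give $\mathbb E_{k-1}|\delta_0|^2\le C\epsilon$ and
$$\mathbb E_{k-1}|\mathbf b_0|^2\le C\eta^2|\omega|^2\sum_j\big((\mathbf G\mathbf G^*)_{jj}\big)^2\le C|\omega|^2\|\mathbf G\|_{\rm HS}^2\le C\epsilon.$$
Therefore $\mathbb E_{k-1}|\mathbf b|^2\le C\epsilon$, and Cauchy–Schwarz gives $|\mathbb E_{k-1}(\mathbf b-\mathbf b_0)|\le C\epsilon$.

Next, $\mathbf G(z_{k-1})-\mathbf G=\omega\mathbf G^2+\omega^2\mathbf G^2\mathbf G(z_{k-1})$, and the last term has trace norm $O(\epsilon/\eta)$. Since $\mathbb E_{k-1}\mathbf b_0=\eta\omega\,{\rm diag}\,\mathbf G^2$,
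$$\mathbf y_k-\mathbf y_{k-1}=-\epsilon\mathbf y_{k-1}+\mathbf b-\mathbb E_{k-1}\mathbf b_0+O(\epsilon).$$
This increment is bounded. Its conditional mean is $-\epsilon\mathbf y_{k-1}+O(\epsilon)$ and its conditional second moment is $O(\epsilon)$. So (2.17) gives (2.8). ∎

### 2.3. Proof of Theorem 2.1

The rate $\gamma_k$ is random, so we cannot simply take expectations in (2.7). We use a self-improving bound instead. Let $K$ be the larger of $2$ and $\sup_{m,z}\mathbb E|u_m|$. Trivially $K\le2M$.

*Step 1: a deterministic rate.* Suppose $\ell_m\ge\ell_*$ and fix $R\ge2$. For $k\ge1$ with $\ell_k\ge R$, put
$$\bar\gamma_k=\tfrac12\big(\epsilon_k-\Re(\omega^2\psi_k'(z_k))\big),\qquad h_k=|\omega|^2|\Psi_{k-1}'(z_k)-\psi_k'(z_k)|.$$
For $\ell_k<R$ put $\bar\gamma_k=h_k=0$. Since $|\psi_k'(z_k)|\le\Im\psi/\eta_k$, we have $0\le\bar\gamma_k\le\epsilon_k\le1/2$.

By (2.1), $\mathbb E|\Psi_{k-1}(w)-\psi_k(w)|\le(K+1)/\Im w$ on $\mathbb C^+$. Cauchy's formula then gives $\mathbb Eh_k\le CK\beta_k^2$. By (2.5), the event $\mathcal E=\{\sum_kh_k\le1\}$ satisfies $\mathbb P(\mathcal E^c)\le CK/R$.

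Let $T$ be the first $k$ with $\max\{|u_k|,|\mathbf y_k|\}>\ell_k^{1/4}$, and $T=\infty$ if there is none. On $\{T\ge k\}$, (2.6) and (2.7) imply
$$\mathbb E_{k-1}\Phi(\tilde u_k)\le(1-\bar\gamma_k)\exp\{C_1(e_k+h_k)\}\,\Phi(\tilde u_{k-1})+C\bar\gamma_k+C\epsilon_k1_{\ell_k<R}.$$

*Step 2: a tail bound.* The weight $\Pi_k=\exp\{-C_1\sum_{j=1}^k(e_j+h_j)\}$ is $\mathcal F_{k-1}$-measurable and is at least $1/C$ on $\mathcal E$. Put
$$\mathsf a_k=\mathbb E[\Pi_k\Phi(\tilde u_k);T>k],\qquad\mathsf b_k=\mathbb E[\Pi_k\Phi(\tilde u_k);T=k].$$
Then
$$\mathsf a_k+\mathsf b_k\le(1-\bar\gamma_k)\mathsf a_{k-1}+C\bar\gamma_k+C\epsilon_k1_{\ell_k<R}.$$
Induction and (2.5) give $\mathsf a_k\le C\log R$. Summing the same inequality over a block $\{k:2^j\le\ell_k<2^{j+1}\}$ shows that the $\mathsf b_k$ in each block add up to at most $C\log R$. By (2.8), both conclusions also hold for $\Phi(\mathbf y_k)$, with no weight.

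On $\{T=k\}$ we have $\Phi(\tilde u_k)+\Phi(\mathbf y_k)\ge\ell_k^{q/2}/C$. Summing over the blocks gives $\mathbb P(\mathcal E,\,T\le m)\le C\ell_m^{-q/2}\log R$. Markov's inequality on $\mathcal E\cap\{T>m\}$ then yields
$$\mathbb P(|u_m|+|\mathbf y_m|>t)\le C(t^{-2q}+\ell_m^{-q/2})\log R+CK/R.$$
For $t\ge1$, choose $R=K\min\{t,\ell_m\}^q$. Since $q$ is arbitrary, we conclude that for every $q\ge1$,
$$\mathbb P(|u_m|+|\mathbf y_m|>t)\le C\min\{t,\ell_m\}^{-q}\log K,\qquad t\ge1.\tag{2.18}$$
After enlarging $C$, this is trivially true for $\ell_m<\ell_*$ as well.

*Step 3: all scales.* Write $z=E+i\eta$ and let $t\ge\max\{1,\ell_m\}$. If $t\ge M-m$, then $|u_m|\le2t$ always.

Otherwise, choose $z'=E+i\eta'$ with $\eta'\ge\eta$ and $\eta'\Im\psi_m(z')=t$. This is possible because $x\Im\psi_m(E+ix)$ increases to $M-m$. By (2.18) at $z'$, we have $\eta'|\Psi_m(z')-\psi_m(z')|\le t$ outside an event of probability $Ct^{-q}\log K$. As $x\Im\Psi_m(E+ix)$ is also increasing, in that case
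$$|\Psi_m'(E+ix)|+|\psi_m'(E+ix)|\le3t/x^2\qquad(0<x\le\eta').$$
Integration from $\eta$ to $\eta'$ gives $|u_m|\le4t$ at $z$.

In both cases $|\mathbf y_m|\le\sqrt{\ell_m+|u_m|}+\sqrt{\ell_m}\le4t$. Using (2.18) directly when $t\le\ell_m$, we obtain
$$\mathbb P(|u_m|+|\mathbf y_m|>8t)\le Ct^{-q}\log K\qquad\text{for all }t\ge1,\ m,\ z.$$
Taking $q=2$ and integrating gives $K\le C\log K$, hence $K\le C$. The same tail bound now controls all moments. ∎

## 3. Framework of proving Theorems 1.3 and 1.4

From now on $m=p$. We write $\psi=\psi_p$, $\zeta=\zeta_p$ and $\ell(z)=\Im z\,\Im\psi(z)$, and let $J(z)$ be given by (2.2). With $z_k$ the characteristic ending at $z$, define
$$\boldsymbol\Gamma_k(z)=\frac{\mathbf G_{k-1}(z_k)}{\psi(z)},\qquad\xi_k(z)=Q_k(\boldsymbol\Gamma_k(z)),\qquad\mathbf v(z)=\frac{{\rm diag}\,\mathbf G_0(\zeta(z))}{\psi(z)}.$$
These extend to the lower half-plane by conjugation, with $\boldsymbol\Gamma_k(\bar z)=\boldsymbol\Gamma_k(z)^*$. The $\xi_k$ are martingale differences, and $p|\mathbf v|^2\le1$ by (2.4).

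For $z\in\mathbb C^+$ let $\phi_z(t)=\arg(z-t)\in(0,\pi)$. Using the principal logarithm, put
$$\mathcal K(z,w)=\log\frac{\zeta(z)-\zeta(w)}{z-w}=-\log(1-s)-\log\Big(1-\frac1{J(z)J(w)}\Big),\tag{3.1}$$
$$\mathcal M(z)=-\frac12\Im\Big(\tau\mathcal K(z,z)+\sum_{k,j}\kappa_{kj}v_j(z)^2\Big),\qquad\Lambda(z)=\sum_k\mathbb E\Upsilon\Big(\Big|\sum_jv_j(z)(|x_{kj}|^2-1)\Big|\Big).$$
Both $|\mathcal M|$ and $\Lambda$ are at most $C$. The following lemma is proved in Section 4.

**Lemma 3.1.** *Assume (A), and let $z,w$ be nonreal with $\ell(z),\ell(w)\ge\ell\ge2$. Then:*

(a) $\big\|\sum_k{\rm tr}\,\boldsymbol\Gamma_k(z)\boldsymbol\Gamma_k(w)-\mathcal K(z,w)\big\|_2\le C/\ell$;

(b) $\sum_k\big\|\,|{\rm diag}\,\boldsymbol\Gamma_k(z)-\mathbf v(z)|\,\big\|_4^2+\sum_k\mathbb E\|\boldsymbol\Gamma_k(z)\|_{\rm HS}^4\le C/\ell$;

(c) $\sum_k\mathbb E\Upsilon(|\xi_k(z)|)\le C(\Lambda(z)+\ell^{-1/2})$;

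(d) *if $z\in\mathbb C^+$, then* $\big\|\int\phi_z\,d\mathfrak B_n-\sum_k\Im\xi_k(z)-\mathcal M(z)\big\|_2^2\le C(\Lambda(z)+\ell^{-1/2})$.

By (a), the sum $\sum_k{\rm tr}(\Im\boldsymbol\Gamma_k(z)\,\Im\boldsymbol\Gamma_k(w))$ is within $C/\ell$ in $L^2$ of
$$\mathcal C(z,w)=\tfrac12\Re\big(\mathcal K(z,\bar w)-\mathcal K(z,w)\big)=\sum_{j\ge1}\frac{\Im(J(z)^{-j})\,\Im(J(w)^{-j})}j.\tag{3.2}$$

### 3.1. The counting function

Let $\mathcal N(E)=\int1_{t>E}\,d\mathfrak B_n(t)$. For $f$ of bounded variation, $\int f\,d\mathfrak B_n=\int\mathcal N\,df$. Since $|\mathcal N|\le M-p$, Theorem 1.3 is trivial for $M-p\le18$. Assume $M-p>18$ and define
$$\eta(E)={\rm dist}\big(E,\{z\in\mathbb C^+:\ell(z)\ge18\}\big),\qquad z(E)=E+i\eta(E).$$
The function $\eta$ is 1-Lipschitz. Because $\ell(z)=\int(\Im z)^2|t-z|^{-2}\mu_p(dt)$, we have $\eta(E)>0$ whenever $E$ is not an atom of $\mu_p$. For such $E$,
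$$2\le\ell(z(E))\le18.$$
The upper bound follows from continuity. For the lower bound, let $w\in\mathbb C^+$ and $x=|w-E|$. Then $|t-E-ix|\le3|t-w|x/\Im w$ for all real $t$, so $\ell(E+ix)\ge\ell(w)/9$. Now let $x\to\eta(E)$ through points $w$ with $\ell(w)\ge18$.

For $z=E+i\eta$, the inequality $\theta-\sin\theta\cos\theta\le C\sin^2\theta$ on $[0,\pi/2]$ gives
$$\Big|\pi1_{t>E}-\phi_z(t)-\eta\Re\frac1{t-z}\Big|\le C\eta\Im\frac1{t-z}.$$
Apply this at $z=z(E)$, and use Theorem 2.1 and Lemma 3.1(d). For every non-atom $E$ we get
$$\Big\|\pi\mathcal N(E)-\sum_k\Im\xi_k(z(E))\Big\|_2\le C.\tag{3.3}$$
By Lemma 5.1 and (3.2), it follows that $\|\mathcal N(E)\|_2^2\le C+C\,\mathcal C(z(E),z(E))$, where
$$\mathcal C(z,z)=\frac12\log\frac{|1-J^{-2}|}{1-|J|^{-2}}.$$

Suppose $|E-c|\ge2r$, and write $J=Re^{i\theta}$. Then $(R+R^{-1})|\cos\theta|\ge2$, so $|\sin\theta|\le(R-R^{-1})/2$. Hence
$$|1-J^{-2}|^2=(1-R^{-2})^2+4R^{-2}\sin^2\theta\le2(1-R^{-2})^2.$$
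We conclude that
$$\|\mathcal N(E)\|_2\le C\qquad(|E-c|\ge2r).\tag{3.4}$$
By right-continuity and Fatou's lemma, this also holds at the atoms.

### 3.2. Proof of Theorem 1.3

We may assume $\|g\|_*<\infty$. Split $g$ as in Lemma 5.3(b). The part that is constant on $(-2,2)$ is controlled by (3.4). The other part is continuous with compact support. Both ${\rm TV}$ and $[\cdot]_{\mathbb R}$ are affine invariant and do not increase under mollification. It therefore suffices to show that
$$\Big\|\int f\,d\mathfrak B_n\Big\|_2\le C({\rm TV}(f)+[f]_{\mathbb R})\qquad\text{for }f\in C_c^\infty(\mathbb R).$$

Let $\mathbf H_k=\int\boldsymbol\Gamma_k(z(E))f'(E)\,dE$. By (3.3), the difference $\pi\int f\,d\mathfrak B_n-\Im\sum_kQ_k(\mathbf H_k)$ has $L^2$ norm at most $C\,{\rm TV}(f)$. The martingale has second moment at most $C\sum_k\mathbb E\|\mathbf H_k\|_{\rm HS}^2$. By Lemma 3.1(a), this last sum is within $C\,{\rm TV}(f)^2$ of
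$$\iint\log\left|\frac{\zeta(z(E))-\overline{\zeta(z(E'))}}{z(E)-\overline{z(E')}}\right|f'(E)f'(E')\,dE\,dE'.\tag{3.5}$$
By (3.1), both numerator and denominator have modulus at least $|E-E'|/2$. By dominated convergence we may add $i\varepsilon$ to both and let $\varepsilon\downarrow0$ at the end.

For $w\in\mathbb C^+$ we have $\log|w|=\Re\int_0^\infty(e^{-t}-e^{itw})\,dt/t$. Since $\int f'=0$, the numerator contributes
$$-\int_0^\infty e^{-\varepsilon t}\Big|\int e^{it\zeta(z(E))}f'(E)\,dE\Big|^2\frac{dt}t\le0.$$
After two integrations by parts, the denominator contributes $\iint\mathsf k(E,E')f(E)f(E')\,dE\,dE'$, where
$$\mathsf k(E,E')=-\Re\frac{(1+i\eta'(E))(1-i\eta'(E'))}{(z(E)-\overline{z(E')}+i\varepsilon)^2}.$$
This kernel is symmetric and bounded. It satisfies $|\mathsf k|\le2(E-E')^{-2}$ and $\int\mathsf k\,dE'=0$. So the contribution equals
$$-\frac12\iint\mathsf k(E,E')(f(E)-f(E'))^2\,dE\,dE'\le[f]_{\mathbb R}^2.$$
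Thus (3.5) is at most $[f]_{\mathbb R}^2$. ∎

### 3.3. Proof of Theorem 1.4

*Step 1: the functions $\phi_w$.* Fix $w\in\mathbb C^+$, and put $g=\phi_w$ and $z=c+rw$. Then $L_n(g)=\int\phi_z\,d\mathfrak B_n$, and $J=J(z)$ depends only on $w$. The factorization
$$w-2\cos\theta=J(1-e^{i\theta}/J)(1-e^{-i\theta}/J)$$
shows that $\hat g_j=-\Im(J^{-j})/j$ for $j\ge1$. Since $\mu_p(I)=d$, we have $\ell(z)\ge d\,(\Im w)^2/(|w|+2)^2\to\infty$. By (2.2),
$$Mv_j(z)=1-\frac{(1-a)(1-s)}{rJ}\quad(j\le n),\qquad Mv_j(z)=1+\frac{a(1-s)}{rJ}\quad(j>n).$$

We first check that $\Lambda(z)\to0$. As $p|\mathbf v|^2\le1$, we have $|v_j|\le(pn)^{-1/2}$ in the first block and $|v_j|\le(pN)^{-1/2}$ in the second. Split $|x_{kj}|^2$ at the level in (B) and centre both parts. By $\Upsilon(t)\le t^2$ and (B), the large parts contribute $o(1)$. In each row, the weighted sum of the small parts has second moment $O(p^{-1})$ and fourth moment $O(p^{-2}+\varepsilon^2p^{-1})$. By Cauchy–Schwarz, the third absolute moments add up to $O(p^{-1/2}+\varepsilon)$. Since $\varepsilon$ is arbitrary, $\Lambda(z)\to0$.

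Let $h=\phi_{w'}$ and $z'=c+rw'$. The formulas for $v_j$ give
$$\sum_{k,j}\kappa_{kj}\Im v_j(z)\,\Im v_j(z')\to\kappa\hat g_1\hat h_1,\qquad-\frac12\Im\sum_{k,j}\kappa_{kj}v_j(z)^2\to r_0(\kappa_2-\kappa_1)\hat g_1+\kappa\hat g_2.$$
Also,
$$\mathcal C(z,z')=\sum_{j\ge1}j\hat g_j\hat h_j,\qquad-\frac12\Im\mathcal K(z,z)=\sum_{j\ge1}\hat g_{2j}=\frac{g(2)+g(-2)}4-\frac{\hat g_0}2.$$
So $\mathcal M(z)$ converges to (1.1). By Lemmas 5.1 and 3.1(a),(b), the sum $\sum_k\mathbb E_{k-1}[\Im\xi_k(z)\,\Im\xi_k(z')]$ converges in probability to (1.2). Lemma 3.1(c) gives the Lindeberg condition. Lemmas 5.4 and 3.1(d) now prove (i) for real linear combinations of the $\phi_w$.

*Step 2: approximation.* The expressions (1.1) and (1.2) are continuous with respect to $\|\cdot\|_*$. Theorem 1.3 and Lemma 5.3(c) therefore extend the convergence to all absolutely continuous $g$ on $\mathbb R$ with $\|g\|_*<\infty$. Joint convergence follows by linearity.

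*Step 3: localization.* When $\mathbf Z$ has rank $p$, the matrix $\mathbf B_n$ has at least $(p-n)_+$ eigenvalues equal to $0$ and at least $(p-N)_+$ equal to $1$. These cancel the atoms of $pF_0$. Call the other $d$ eigenvalues *free*.

Apply Step 2 to a Lipschitz $g\ge0$ that vanishes on $[-2,2]$ and equals $1$ outside $[-2-\varepsilon,2+\varepsilon]$. Then $L_n(g)\to0$ in probability. So, with probability tending to one, all rescaled free eigenvalues lie in $[-2-\varepsilon,2+\varepsilon]$. Test functions may therefore be changed arbitrarily outside a neighbourhood of $[-2,2]$. This completes (i).

*Step 4: part (ii).* By Step 3 we may assume ${\rm TV}(g)<\infty$, and we normalize it to be $1$. Put $w_n(x)=(z(c+rx)-c)/r$ and
$$g^{(n)}=\frac1\pi\int_{[-2,2]}\phi_{w_n(x)}\,dg(x),\qquad\sigma_n^2=(1+\tau)V(g^{(n)}).\tag{3.6}$$
This is finite, since $w_n([-2,2])$ is a compact subset of $\mathbb C^+$. The lower bound on $\ell$ in Step 1 shows that $w_n(x)\to x$. Hence $g^{(n)}\to g-g(-2)$ boundedly and almost everywhere on $[-2,2]$. Every coefficient with $j\ge1$ converges, and Fatou's lemma gives $\sigma_n\to\infty$.

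Let $\mathbf H_k=\pi^{-1}\int_{[-2,2]}\Im\boldsymbol\Gamma_k(z(c+rx))\,dg(x)$, and let $\mathbf H_k^\circ$ be its off-diagonal part. Lemma 3.1(b) and Minkowski's inequality give
$$\sum_k\mathbb E|{\rm diag}\,\mathbf H_k|^2+\sum_k\mathbb E\|\mathbf H_k\|_{\rm HS}^4\le C.$$
Together with (3.3) and (3.4), this shows that $L_n(g)-\sum_kQ_k(\mathbf H_k^\circ)$ is bounded in $L^2$. By Lemma 5.1 and (3.2),
$$\Big\|\sum_k\mathbb E_{k-1}Q_k(\mathbf H_k^\circ)^2-\sigma_n^2\Big\|_1\le C,\qquad\sum_k\mathbb EQ_k(\mathbf H_k^\circ)^4\le C.$$
Lemma 5.4 applies after division by $\sigma_n$. ∎

### 3.4. Proofs of Corollary 1.5 and Proposition 1.8

*Proof of Corollary 1.5.* The statistic equals $L_n(g_{f,n})$, where $g_{f,n}(x)=f(\varphi_{\rho_n}(c+rx))$. By Step 3 above, we may modify $f$ away from $[t_l,t_r]$ and assume $U=[0,1]$.

Total variation and the measure $dx\,dy/(x-y)^2$ are invariant under the maps $\varphi_\rho$. So Theorem 1.3 and Lemma 5.3(a) bound the $L^2$ norm of the statistic by $C({\rm TV}(f)+[f]_{[0,1]})$. By reflection and mollification, polynomials approximate $f$ in this seminorm. We may thus take $f$ to be a polynomial.

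In that case $g_{f,n}$ converges in $C^1$ near $[-2,2]$ to $g(x)=f(\varphi_\rho(c_0+r_0x))$. Localization and Theorem 1.3 give $L_n(g_{f,n}-g)\to0$ in probability, and Theorem 1.4(i) applies to $g$. ∎

*Proof of Proposition 1.8.* The Lipschitz bump $\min\{1,\log^+(\delta/|x|)/\log(1/\delta)\}$ has $[\cdot]_{\mathbb R}\to0$ as $\delta\to0$, since its radial extension to the plane has Dirichlet integral $2\pi/\log(1/\delta)$.

We choose models from the sequence and Lipschitz functions $h_i$ inductively. Choose the $i$th model so that its value $d_i$ of $d$ satisfies
$$2^{-i}d_i\ge i\Big(1+\sum_{j<i}\|h_j\|_*\Big).$$
Its rescaled eigenvalues take only finitely many values. A sum of sufficiently narrow bumps gives a function $0\le h_i\le1$, supported in $[-4,4]$, with three properties:

- it equals $1$ at all those values that lie in $[-3,3]$;
- $[h_i]_{\mathbb R}\le1$;
- $\int h_i((t-c)/r)\,\mu^{\rm ac}(dt)\le1$ for each of the first $i$ models.

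The function $g=\sum_i2^{-i}h_i$ is continuous, and $V(g)<\infty$ by Lemma 5.3(a). In the $i$th model, with probability tending to one, Step 3 gives
$$L_n(g)\ge2^{-i}d_i-1+\sum_{j<i}2^{-j}L_n(h_j).$$
By Theorem 1.3 and the choice of $d_i$, the right side tends to infinity in probability. ∎

## 4. Proof of Lemma 3.1

### 4.1. Definitions and some basic results

We use the notation of Section 2.1 with $m=p$, and omit the argument $z$. Put $\Delta_k={\rm tr}\,\boldsymbol\Gamma_k-1$. Theorem 2.1 at time $k$ and point $z_k$, together with (2.1), gives
$$\|\Delta_k\|_q+\big\|\,|{\rm diag}\,\boldsymbol\Gamma_k-\mathbf v|\,\big\|_q\le C\beta_k,\qquad\big\|\,\|\boldsymbol\Gamma_k\|_{\rm HS}^2\big\|_q\le\beta_k^2(\ell_k+C)\le C\epsilon_k.\tag{4.1}$$
By (2.4) and (2.5),
$$\sum_k\epsilon_k^2\le\sum_k\beta_k^2\le C/\ell,\qquad\sum_k\epsilon_k^{3/2}\le C\ell^{-1/2}.\tag{4.2}$$
This proves (b).

Let $S=\sum_k\mathbb E_{k-1}\Upsilon(|\Delta_k|+|\xi_k|)$. Split $\boldsymbol\Gamma_k$ into its off-diagonal part, the diagonal matrix with entries $v_j$, and the remaining diagonal part. Lemma 5.1 gives
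$$S\le C\Lambda+C\sum_k\big(|\Delta_k|^2+|{\rm diag}\,\boldsymbol\Gamma_k-\mathbf v|^2+\|\boldsymbol\Gamma_k\|_{\rm HS}^3\big).$$
Hence
$$\|S\|_2\le C(\Lambda+\ell^{-1/2})\le C,\tag{4.3}$$
which proves (c).

### 4.2. The covariance part

By continuity it suffices to prove (a) for $z\ne w$. Then $z_k\ne w_k$, because $z_k$ determines $z_0$ and hence $z$. By the resolvent identity,
$${\rm tr}\,\boldsymbol\Gamma_k(z)\boldsymbol\Gamma_k(w)=\omega(z)\omega(w)\frac{\Psi_{k-1}(z_k)-\Psi_{k-1}(w_k)}{z_k-w_k}.$$

At any nonreal $z'$, the function $\Psi_{k-1}-\psi_k$ has $L^2$ norm at most $C/|\Im z'|$. By Cauchy's formula, its derivative has $L^2$ norm at most $C/|\Im z'|^2$. Its divided difference at $z_k,w_k$ therefore has $L^2$ norm at most $C/|\Im z_k\,\Im w_k|$. For points in the same half-plane this follows by integrating along the segment. For points in opposite half-planes it follows from $|z_k-w_k|\ge|\Im z_k|+|\Im w_k|$.

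Replacing $\Psi_{k-1}$ by $\psi_k$ thus costs at most $C\sum_k\beta_k(z)\beta_k(w)\le C/\ell$. The resulting terms are
$$b_k=\omega(z)\omega(w)\int\frac{\mu_k(dt)}{(t-z_k)(t-w_k)}=\frac{\omega(z)-\omega(w)}{z_k-w_k}=\frac{z_{k-1}-w_{k-1}}{z_k-w_k}-1.$$
By Cauchy–Schwarz, $|b_k|^2\le\epsilon_k(z)\epsilon_k(w)\le1/4$. The points $(z_k-w_k)/(z-w)$ consequently lie on a segment that starts at $1$ and avoids $0$, so the principal logarithms telescope:
$$\sum_kb_k=\sum_k\log(1+b_k)+O(1/\ell)=\mathcal K(z,w)+O(1/\ell).$$
This proves (a).

### 4.3. The mean part

Let $\Theta_k(z)={\rm tr}\,\phi_z(\mathbf C_k)$, which is the imaginary part of a primitive of $-\Psi_k$. We have the two identities
$$\Theta_k(z)-\Theta_{k-1}(z)=\arg(\mathbf x_k^*\mathbf G_{k-1}(z)\mathbf x_k)-\pi,$$
$$\int\phi_z\,d\mu_p=\Theta_0(\zeta(z))+p(\arg\psi(z)-\pi).$$
The first uses the substitute vector in a degenerate step. In each identity, the two sides are imaginary parts of analytic functions with the same derivative, by (2.1) and by $\zeta=z-p/\psi$ respectively. They also agree as $z\to i\infty$.

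Telescoping along the characteristic gives
$$\int\phi_z\,d\mathfrak B_n=\sum_k\Big(\theta_k+\Im\Big[\omega\int_0^1\Psi_{k-1}(z_k+t\omega)\,dt\Big]\Big).\tag{4.4}$$
Here $|\theta_k|<\pi$, and $\theta_k=\arg(1+\Delta_k+\xi_k)$ unless the step is degenerate, in which case $\Delta_k+\xi_k=-1$.

Since $\beta_k\le1/2$, Taylor's formula shows that the second term in the sum equals
$$-\Im\Delta_k+\tfrac12\Im\,{\rm tr}\,\boldsymbol\Gamma_k^2+O(\beta_k\|\boldsymbol\Gamma_k\|_{\rm HS}^2).$$
By (4.1) and (4.2), these errors add up to $O(1/\ell)$ in $L^2$.

Write $\theta_k=\Im(\Delta_k+\xi_k)+R_k$. Expand the logarithm when $|\Delta_k+\xi_k|\le1/2$, and use $|\theta_k|<\pi$ otherwise. This gives
$$R_k^2+\big|R_k+\tfrac12\Im\big((\Delta_k+\xi_k)^2\big)\big|\le C\Upsilon(|\Delta_k|+|\xi_k|).$$
Consequently,
$$\Big\|\sum_k(R_k-\mathbb E_{k-1}R_k)\Big\|_2^2\le C\,\mathbb ES,\qquad\sum_k\mathbb E_{k-1}R_k=-\frac12\Im\sum_k(\Delta_k^2+\mathbb E_{k-1}\xi_k^2)+O(S).$$
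We have $\|\sum_k\Delta_k^2\|_2\le C/\ell$. By Lemma 5.1,
$$\mathbb E_{k-1}\xi_k^2=(1+\tau){\rm tr}\,\boldsymbol\Gamma_k^2+\sum_j\kappa_{kj}\big((\boldsymbol\Gamma_k)_{jj}\big)^2.$$
Replacing $(\boldsymbol\Gamma_k)_{jj}$ by $v_j$ costs at most $C\sum_k(p^{-1/2}\beta_k+\beta_k^2)\le C\ell^{-1/2}$ in $L^2$.

Substituting these estimates into (4.4) and using (4.3), we find that $\int\phi_z\,d\mathfrak B_n$ equals
$$\sum_k\Im\xi_k-\frac\tau2\Im\sum_k{\rm tr}\,\boldsymbol\Gamma_k^2-\frac12\Im\sum_{k,j}\kappa_{kj}v_j^2$$
up to an error of squared $L^2$ norm at most $C(\Lambda+\ell^{-1/2})$. Part (a) with $w=z$ completes the proof of (d). ∎

## 5. Some basic lemmas

**Lemma 5.1.** *Assume (A). Let $\mathbf H,\tilde{\mathbf H}$ be deterministic matrices, symmetric in the real case, and let $\mathbf H^\circ$ be the off-diagonal part of $\mathbf H$. Then*
$$\mathbb E\,Q_k(\mathbf H)Q_k(\tilde{\mathbf H})=(1+\tau){\rm tr}\,\mathbf H\tilde{\mathbf H}+\sum_j\kappa_{kj}\mathbf H_{jj}\tilde{\mathbf H}_{jj}.$$
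*In particular $\mathbb E|Q_k(\mathbf H)|^2\le C\|\mathbf H\|_{\rm HS}^2$. Moreover, for every deterministic vector $\mathbf u$,*
$$\mathbb E|\mathbf u^*\mathbf x_k|^4\le C|\mathbf u|^4,\qquad\mathbb E|Q_k(\mathbf H^\circ)|^4\le C\|\mathbf H\|_{\rm HS}^4,\qquad\mathbb E\Upsilon(|Q_k(\mathbf H)|)\le C\big(\|\mathbf H\|_{\rm HS}^3+|{\rm diag}\,\mathbf H|^2\big).$$

*Proof.* The identity follows by expansion. Burkholder's and Minkowski's inequalities give $\|\sum_jD_j\|_4^2\le C\sum_j\|D_j\|_4^2$ for martingale differences $D_j$. One application bounds the linear form. A second bounds each triangular half of $Q_k(\mathbf H^\circ)$. For the last inequality, use $\Upsilon(t)\le t^3$ on the off-diagonal part and $\Upsilon(t)\le t^2$ on the diagonal part. ∎

**Lemma 5.2.** *Under (A), $\mathbb P({\rm rank}\,\mathbf Z<p)\le C\varrho^{M-p}$, where $\varrho=(1-1/(4\mathfrak m))^{1/2}$.*

*Proof.* Let $x'$ be an independent copy of an entry $x$. By Cauchy–Schwarz, $\mathbb P(x\ne x')\ge1/(4\mathfrak m)$, so every atom of $x$ has mass at most $\varrho$. We now use Odlyzko's classical argument. The vectors in the span of $\mathbf x_1,\dots,\mathbf x_{k-1}$ are determined by some $k-1$ of their coordinates. Hence $\mathbf x_k$ lies in this span with conditional probability at most $\varrho^{M-k+1}$. Sum over $k\le p$. ∎

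**Lemma 5.3.**

*(a) If $g$ is continuous with compact support, then $V(g)\le C[g]_{\mathbb R}^2$. If $g$ has bounded variation, then $\|g\|_*$ is comparable to ${\rm TV}(g)+[g]_{[-2,2]}$.*

*(b) If $\|g\|_*<\infty$, then $g=g_1+g_2$, where $g_1$ is continuous with compact support, $g_2$ is constant on $(-2,2)$, and*
$${\rm TV}(g_1)+[g_1]_{\mathbb R}+{\rm TV}(g_2)\le C\|g\|_*.$$

*(c) Every absolutely continuous $g$ with $\|g\|_*<\infty$ is a $\|\cdot\|_*$-limit of real linear combinations of the functions $\phi_w$, $w\in\mathbb C^+$.*

*Proof.* Up to constant factors, $[g]_{\mathbb R}^2$ is the least Dirichlet integral of an extension of $g$ to $\mathbb C^+$, and $V(g)$ is the least Dirichlet integral of an extension of $g(2\cos\theta)$ to $\{|J|>1\}$. Reflecting an extension of the first kind and composing it with $J+J^{-1}$ gives one of the second kind. By conformal invariance, $V(g)\le C[g]_{\mathbb R}^2$.

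Douglas's formula on the circle, after the substitution $x=2\cos\theta$, reads
$$V(g)=\frac1{4\pi^2}\iint_{[-2,2]^2}\Big(\frac{g(x)-g(y)}{x-y}\Big)^2\frac{4-xy}{\sqrt{(4-x^2)(4-y^2)}}\,dx\,dy.$$
The weight is at least $1$, so $[g]_{[-2,2]}^2\le4\pi^2V(g)$.

Suppose ${\rm TV}(g)+[g]_{[-2,2]}<\infty$. Then $g$ has no jump in $(-2,2)$. Take the restriction of $g-g(0)$ to this interval, reflect it at both endpoints, and multiply by a fixed smooth cutoff equal to $1$ on $[-2,2]$. This gives $g_1$ with
$${\rm TV}(g_1)+[g_1]_{\mathbb R}\le C({\rm TV}(g)+[g]_{[-2,2]}).$$
Since $V(g)=V(g_1)$, both (a) and (b) follow.

For (c), mollify $g_1$, and approximate $g_2'$ in $L^1$ by smooth functions with compact support in $\{|x|>2\}$. This reduces the claim to the case $g'\in C_c^\infty$. Now $\phi_{E+i\eta}'(x)=\pi P_\eta(x-E)$, where $P_\eta$ is the Poisson kernel. In $L^1\cap L^\infty$, the convolution $P_\eta*g'$ tends to $g'$ as $\eta\downarrow0$, and it is the limit of its Riemann sums. Since $\|h\|_*\le C(\|h'\|_{L^1}+\|h'\|_{L^\infty})$ by (a), the claim follows. ∎

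**Lemma 5.4 (Martingale CLT; [2, Theorem 35.12]).** *Let $(D_{nk})_k$ be square-integrable real martingale differences. Suppose that $\sum_k\mathbb E_{k-1}D_{nk}^2\to\sigma^2$ in probability, for a constant $\sigma^2$, and that $\sum_k\mathbb E[D_{nk}^2;|D_{nk}|>\varepsilon]\to0$ for every $\varepsilon>0$. Then $\sum_kD_{nk}\to N(0,\sigma^2)$ in law.*
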